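# A closed formula for regular fundamental solutions, and a short proof of the Malgrange–Ehrenpreis theorem with Colombeau coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garetto proved that an operator $P(D)$ with constant Colombeau coefficients has a basic fundamental solution whenever its weight $\widetilde P$ is invertible at one point, with a uniform bound in Hörmander's spaces $B_{\infty,\widetilde P_\varepsilon}$. Her proof quotes Hörmander's construction of regular fundamental solutions. We give a short, self-contained proof of the full statement. Hörmander's construction is replaced by one identity, checked by multiplying three power series. The identity gives a closed formula for the fundamental solution and requires no information about the zeros of $P$.

## 1. The theorem and earlier proofs

Let $D=-i\partial$ and $\widehat u(\xi)=\int e^{-ix\cdot\xi}u(x)\,dx$. For a polynomial $P$ of degree at most $m$ in $n$ variables, put
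$$
\widetilde P(\zeta)=\Big(\sum_{|\alpha|\le m}|\partial^\alpha P(\zeta)|^2\Big)^{1/2}.
$$
The space $B_{\infty,\widetilde P}$ consists of the tempered distributions $w$ such that $\widehat w$ is a function and
$$
\|w\|_{\infty,\widetilde P}=(2\pi)^{-n}\|\widetilde P\,\widehat w\|_{L^\infty(\mathbb R^n)}<\infty .
$$

We prove the main theorem of [2]. The Colombeau terminology is recalled in Section 4 and is not needed in Sections 2 and 3.

**Theorem A** (Garetto [2, Theorem 2.3 in the arXiv version]). *Let $P(D)$ be a differential operator of order $m$ with coefficients in $\widetilde{\mathbb C}$. Suppose that $\widetilde P(\xi_0)$ is invertible for some $\xi_0\in\mathbb R^n$. Then, for every $c>0$ and every representative $(P_\varepsilon)_\varepsilon$ of $P$, there is a fundamental solution $E\in\mathcal L_{\rm b}(\mathcal G_{\rm c}(\mathbb R^n),\widetilde{\mathbb C})$ given by a net of distributions $(E_\varepsilon)_\varepsilon$ such that, for all $\varepsilon$,*
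$$
\frac{E_\varepsilon}{\cosh(c|x|)}\in B_{\infty,\widetilde P_\varepsilon},
\qquad
\Big\|\frac{E_\varepsilon}{\cosh(c|x|)}\Big\|_{\infty,\widetilde P_\varepsilon}\le C_0 .
$$
*The constant $C_0$ depends only on $n$, $m$ and $c$.*

### Previous results

Fundamental solutions for operators with complex coefficients were first constructed by Ehrenpreis [1] and Malgrange [9]. Theorem A asks for more than existence. The solution must be *regular* in Hörmander's sense, that is, locally in $B_{\infty,\widetilde P}$. It must also have arbitrarily small exponential growth and obey a bound uniform in $P$.

Hörmander's constructions [4, Theorems 3.1.1 and 3.1.2] and [5, §§7.3 and 10.2] have these properties. They integrate $1/P$ over circles, chosen according to the frequency, on which $|P|$ is bounded below by a multiple of $\widetilde P$. Garetto applies the first construction to each $P_\varepsilon$. Hörmann and Oberguggenberger [7] had earlier used nets of fundamental solutions to prove solvability in the Colombeau algebra.

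Much shorter proofs are known for existence alone. These include Rosay's $L^2$ argument [12] and the explicit formulas of König [8], Ortner and Wagner [11], and Wagner [13]. The formulas use the bounded function $\overline P/P$ in place of $1/P$. As they stand they do not give Theorem A, for two reasons.

* Their Fourier multipliers have constant modulus, so they do not exhibit the decay $1/\widetilde P$.
* They are normalized by dividing by the principal part. Under the hypothesis of Theorem A, the principal part need not be invertible anywhere. An example is $P(\xi)=a\xi+i$ with $a\ne0$ real and not invertible [3, §1.2].

May [10] extended König's construction to obtain regular fundamental solutions. His formula involves the zeros of a one-variable polynomial as functions of its coefficients.

### What is new

The statement of Theorem A is Garetto's, and its classical counterpart is Hörmander's; see also [6]. The contribution here is the identity (1) and the resulting formula (2). They give the full uniform regularity statement by a direct computation of the kind used in the short existence proofs. To my knowledge both are new, although I have not been able to compare them with the full texts of [8, 10, 11].

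Three ideas are borrowed. Integrating $\overline P/P$ over a torus is due to König. Combining finitely many shifts with interpolation weights is due to Wagner. The passage from a multiplier bound to the weighted estimate follows Hörmander.

The new ingredient is the factor $q(\omega/t)$ in (1), which evaluates the polynomial on the torus of *reciprocal* radius. It makes the normalizing quantity the squared norm of all the Taylor coefficients, rather than of the principal part alone. This removes both obstacles above.

No result of the cited papers is used in the proof.

## 2. The identity

Let $\mathbb T^n=\{\omega\in\mathbb C^n:|\omega_1|=\dots=|\omega_n|=1\}$, with Haar measure $d\omega$ of total mass one. Given $r>0$, put
$$
t_j=r\sqrt j,\qquad a_j=(-1)^{j-1}\binom{m+1}{j},\qquad j=1,\dots,m+1 .
$$

**Lemma.** *If $q(z)=\sum_{|\alpha|\le m}q_\alpha z^\alpha$ and $f$ is entire on $\mathbb C^n$, then*
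$$
\sum_{j=1}^{m+1}a_j\int_{\mathbb T^n}f(t_j\omega)\,\overline{q(t_j\omega)}\,q(\omega/t_j)\,d\omega
=f(0)\sum_\alpha|q_\alpha|^2 .
\tag{1}
$$

*Proof.* Write $f(z)=\sum_\beta f_\beta z^\beta$. The series converges absolutely and uniformly on each torus. The integral of $\omega^\beta\,\overline{\omega^\gamma}\,\omega^\alpha$ is $1$ if $\gamma=\alpha+\beta$, and $0$ otherwise. Hence, for $t>0$,
$$
\int_{\mathbb T^n}f(t\omega)\,\overline{q(t\omega)}\,q(\omega/t)\,d\omega
=\sum_{|\alpha+\beta|\le m}f_\beta\,\overline{q_{\alpha+\beta}}\,q_\alpha\,t^{2|\beta|}
=:H(t^2).
$$
Here $H$ is a polynomial of degree at most $m$, and $H(0)=f(0)\sum_\alpha|q_\alpha|^2$. Its $(m+1)$-st finite difference vanishes:
$$
\sum_{j=0}^{m+1}(-1)^j\binom{m+1}{j}H(jr^2)=0 .
$$
This is (1). ∎

## 3. The fundamental solution

Fix $c>0$ and take $r=c\big/\big(2\sqrt{n(m+1)}\big)$. Then $|t_j\omega|\le c/2$ for all $j$ and all $\omega\in\mathbb T^n$. The letter $C$ denotes constants that depend only on $n,m,c$.

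For $h\in C^\infty(\mathbb R^n)$ put
$$
\|h\|_*=\max_{|\alpha|\le m+n+1}\ \sup_x\, e^{c|x|}|\partial^\alpha h(x)| .
$$
If $\|h\|_*<\infty$, the inverse Fourier transform
$$
h^\vee(\zeta)=(2\pi)^{-n}\int e^{ix\cdot\zeta}h(x)\,dx
$$
is defined for $|\operatorname{Im}\zeta|<c$. If $h$ has compact support, $h^\vee$ is entire.

Let $P\ne0$ be a complex polynomial of degree at most $m$. For $\xi\in\mathbb R^n$ and $\omega\in\mathbb T^n$, define
$$
S(\xi)=\sum_\alpha\Big|\frac{\partial^\alpha P(\xi)}{\alpha!}\Big|^2,
\qquad
g_j(\xi,\omega)=\frac{\overline{P(\xi+t_j\omega)}}{P(\xi+t_j\omega)}\cdot\frac{P(\xi+\omega/t_j)}{S(\xi)} .
$$
The first quotient in $g_j$ is read as $0$ where its denominator vanishes. Some derivative of $P$ is a nonzero constant, so $\inf_\xi\widetilde P(\xi)>0$. Also $S\ge \widetilde P^{\,2}/(m!)^2$. Thus $g_j$ is a well-defined Borel function.

**Theorem B.** *The formula*
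$$
E_P(\varphi)=\sum_{j=1}^{m+1}a_j\int_{\mathbb R^n}\int_{\mathbb T^n}g_j(\xi,\omega)\,\varphi^\vee(\xi+t_j\omega)\,d\omega\,d\xi,
\qquad\varphi\in C_c^\infty(\mathbb R^n),
\tag{2}
$$
*defines a distribution with the following properties:*

1. $|E_P(\varphi)|\le C\|\varphi\|_*/\widetilde P(0)$;
2. $P(D)E_P=\delta$;
3. $E_P/\cosh(c|x|)$ *belongs to* $B_{\infty,\widetilde P}$, *with norm at most* $C_0=C_0(n,m,c)$.

*Proof.* We use two standard inequalities. First, Taylor's formula applied to each $\partial^\alpha P$ gives
$$
\widetilde P(\xi+z)\le C(1+|z|)^m\,\widetilde P(\xi),\qquad \xi\in\mathbb R^n,\ z\in\mathbb C^n .
\tag{3}
$$
Second,
$$
|h^\vee(\xi+z)|\le C\|h\|_*(1+|\xi|)^{-m-n-1},\qquad \xi\in\mathbb R^n,\ |z|\le c/2 .
\tag{4}
$$
Indeed, for $|\alpha|\le m+n+1$, integration by parts gives
$$
\xi^\alpha h^\vee(\xi+z)=(2\pi)^{-n}\int e^{ix\cdot\xi}(-D)^\alpha\big(e^{ix\cdot z}h\big)\,dx,
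$$
and the integrand is bounded by $C\|h\|_*e^{-c|x|/2}$.

*Property 1.* Applying (3) twice, we obtain for every $\eta\in\mathbb R^n$
$$
|g_j(\xi,\omega)|
\le\frac{(m!)^2\,\widetilde P(\xi+\omega/t_j)}{\widetilde P(\xi)^2}
\le\frac{C}{\widetilde P(\xi)}
\le\frac{C(1+|\xi-\eta|)^m}{\widetilde P(\eta)} .
$$
For $\|h\|_*<\infty$, put
$$
F_h(\eta)=\sum_{j=1}^{m+1}a_j\int_{\mathbb R^n}\int_{\mathbb T^n} g_j(\xi,\omega)\,h^\vee(\xi-\eta+t_j\omega)\,d\omega\,d\xi .
$$
By (4), each integrand is bounded in modulus by
$$
C\|h\|_*\,\widetilde P(\eta)^{-1}(1+|\xi-\eta|)^{-n-1}.
\tag{5}
$$
The integrals therefore converge absolutely, and
$$
\widetilde P(\eta)\,|F_h(\eta)|\le C\|h\|_* .
\tag{6}
$$
Since $E_P(\varphi)=F_\varphi(0)$, this proves property 1. In particular, $E_P$ is a distribution.

*Property 2.* We have $(P(-D)\varphi)^\vee=P\varphi^\vee$, and the factor $P(\xi+t_j\omega)$ cancels the first denominator in $g_j$. The cancellation is also valid at zeros of $P$, since $\overline P$ vanishes there too. Thus
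$$
E_P(P(-D)\varphi)=\int_{\mathbb R^n}\frac1{S(\xi)}\sum_{j=1}^{m+1} a_j\int_{\mathbb T^n}
\varphi^\vee(\xi+t_j\omega)\,\overline{P(\xi+t_j\omega)}\,P(\xi+\omega/t_j)\,d\omega\,d\xi .
$$
Apply the Lemma with $q(z)=P(\xi+z)$ and $f(z)=\varphi^\vee(\xi+z)$. The sum over $j$ equals $\varphi^\vee(\xi)S(\xi)$. Hence
$$
E_P(P(-D)\varphi)=\int_{\mathbb R^n}\varphi^\vee(\xi)\,d\xi=\varphi(0).
$$

*Property 3.* Let $\psi(x)=1/\cosh(c|x|)$. It is smooth, because $\cosh(c|x|)$ is positive and is an entire function of $|x|^2$. Every derivative of $1/\cosh s$ is $1/\cosh s$ times a polynomial in $\tanh s$, and the derivatives of $|x|$ of positive order are bounded on $|x|\ge1$. So $\|\psi\|_*\le C$.

For $\varphi\in C_c^\infty$, inserting $\varphi(x)=\int e^{-ix\cdot\eta}\varphi^\vee(\eta)\,d\eta$ gives
$$
(\psi\varphi)^\vee(\zeta)=\int\psi^\vee(\zeta-\eta)\,\varphi^\vee(\eta)\,d\eta,\qquad|\operatorname{Im}\zeta|<c .
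$$
Substitute this in (2). Fubini's theorem applies, by (5) and the boundedness of $1/\widetilde P$, and yields
$$
(\psi E_P)(\varphi)=E_P(\psi\varphi)=\int F_\psi(\eta)\,\varphi^\vee(\eta)\,d\eta .
$$
Thus $\psi E_P$ is the tempered distribution whose Fourier transform is the bounded function $F_\psi$. Property 3 is now (6) with $h=\psi$. ∎

## 4. Proof of Theorem A

We recall the definitions used in [2]. A net of numbers indexed by $\varepsilon\in(0,1]$ is *moderate* if it is $O(\varepsilon^{-N})$ for some $N$ as $\varepsilon\to0$. It is *negligible* if it is $O(\varepsilon^N)$ for every $N$. The ring $\widetilde{\mathbb C}$ consists of moderate nets modulo negligible ones. It is topologized by
$$
|[(s_\varepsilon)]|_{\rm e}=\exp\big(-\sup\{b:s_\varepsilon=O(\varepsilon^b)\}\big).
$$

The algebra $\mathcal G(\mathbb R^n)$ is defined in the same way from nets of smooth functions and the seminorms of $C^\infty(\mathbb R^n)$. Let $\mathcal G_K$ consist of its elements supported in the compact set $K$. These have representatives $(u_\varepsilon)$ supported in a fixed compact neighbourhood of $K$, and we use only such representatives. The topology of $\mathcal G_K$ is given by
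$$
\mathcal P_k(u)=\big|[(\|u_\varepsilon\|_{C^k})]\big|_{\rm e},\qquad k\in\mathbb N,
$$
and $\mathcal G_{\rm c}(\mathbb R^n)$ is the inductive limit of the $\mathcal G_K$.

A continuous $\widetilde{\mathbb C}$-linear functional $E$ on $\mathcal G_{\rm c}(\mathbb R^n)$ is *basic*, written $E\in\mathcal L_{\rm b}(\mathcal G_{\rm c}(\mathbb R^n),\widetilde{\mathbb C})$, if $E(u)=[(E_\varepsilon(u_\varepsilon))]$ for a net of distributions with the following property. For each compact $K$ there are $k$, $N$, $A$ and $\varepsilon_0>0$ such that
$$
|E_\varepsilon(\varphi)|\le A\,\varepsilon^{-N}\|\varphi\|_{C^k}
\qquad\text{whenever }\operatorname{supp}\varphi\subset K\text{ and }\varepsilon\le\varepsilon_0 .
\tag{7}
$$
It is a *fundamental solution* of $P(D)$ if $E(P(-D)u)=[(u_\varepsilon(0))]$ for all $u\in\mathcal G_{\rm c}(\mathbb R^n)$.

*Proof of Theorem A.* Put $E_\varepsilon=E_{P_\varepsilon}$ if $P_\varepsilon\neq0$, and $E_\varepsilon=0$ otherwise. The required bound by $C_0$ is property 3 in the first case and is trivial in the second.

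Let $(s_\varepsilon)$ represent the inverse of $\widetilde P(\xi_0)$. Then $s_\varepsilon\widetilde P_\varepsilon(\xi_0)\to1$ and $(s_\varepsilon)$ is moderate. So there are $N$ and $\varepsilon_0>0$ with $\widetilde P_\varepsilon(\xi_0)\ge\varepsilon^N$ for $\varepsilon\le\varepsilon_0$. For these $\varepsilon$ we have $P_\varepsilon\ne0$, and property 1 together with (3) gives
$$
|E_\varepsilon(\varphi)|\le C(1+|\xi_0|)^m\,\varepsilon^{-N}\|\varphi\|_* .
$$
This implies (7) with $k=m+n+1$.

By (7), the net $(E_\varepsilon(u_\varepsilon))$ is moderate when $(u_\varepsilon)$ is moderate, and negligible when $(u_\varepsilon)$ is negligible. Hence $E(u)=[(E_\varepsilon(u_\varepsilon))]$ is well defined and $\widetilde{\mathbb C}$-linear. Also by (7), we have $|E(u)|_{\rm e}\le e^N\mathcal P_{m+n+1}(u)$ on each $\mathcal G_K$. So $E$ is continuous and basic.

Finally, property 2 gives $E_\varepsilon(P_\varepsilon(-D)u_\varepsilon)=u_\varepsilon(0)$ for $\varepsilon\le\varepsilon_0$. Thus $E$ is a fundamental solution. ∎

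## 5. Comparison with the earlier proofs

Inequalities (3) and (4), the multiplication by $1/\cosh(c|x|)$, and the passage to nets are routine. A proof based on Hörmander's constructions needs them too. The substantial step is division: one must recover $f(0)$ from the product $qf$ near the origin, with a bound $C/\widetilde q(0)$ uniform in $q$. The proofs differ in how they do this.

| Proof | Method of division |
|---|---|
| Hörmander [4], quoted in [2] | A minimum-modulus lemma for a finite family of circles, then a measurable partition of frequency space that selects a good circle |
| Hörmander [5] | Local choices of zero-free circles, patched by a partition of unity on the space of polynomials, with uniformity from compactness |
| Malgrange's method [9] | An inequality obtained by factoring one-variable polynomials, then the Hahn–Banach theorem |
| May [10] | A formula involving the zeros of a one-variable polynomial |
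| This paper | Identity (1): orthogonality of monomials and one finite difference |

The present proof never factors a polynomial or bounds $|P|$ from below. It uses no selection of contours, partition of unity, compactness argument or extension theorem. The same $m+1$ tori serve for every polynomial of degree at most $m$ and every frequency, and they may meet the zero set of $P$. The decisive bound $|g_j|\le C/\widetilde P$ is read off the formula: $g_j$ is a factor of modulus at most one, times a value of $P$, divided by a sum of squares comparable to $\widetilde P^{\,2}$.
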